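\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,hmarginratio={1:1}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}

\title[Optimal regularity under partial segregation]{On the optimal regularity of energy minimizers under $K$-wise segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal H\"older exponent of minimizers of the Dirichlet energy among maps with $d$ nonnegative components, at most $K-1$ of which are positive at each point, in dimension $N=2$ and in every dimension $N\ge K-1$. In the plane, minimizers are $C^{0,3/4}$ for all $d\ge K\ge3$, which proves a conjecture of Giaretto and Soave. For $N\ge K-1$ the threshold is a constant $\alpha_K$, independent of $N$ and $d$, given by an eigenvalue problem for coverings of $\Sp^{K-2}$ and realized by a homogeneous minimizer. One has $\alpha_3=3/4$, $\alpha_4<2/3$, and $\alpha_K$ is of order $(\log K)/K$. In the remaining dimensions we give two-sided bounds that do not depend on $K$. In particular, the threshold is $3/4$ if and only if $N=2$ or $K=3$. As an application, we obtain the H\"older regularity of strong competition limits of least energy solutions of critical Schr\"odinger systems with $K$-wise interaction.
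\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity of maps that minimize
\begin{equation}\label{eq:problem}
D(\mf u,A):=\int_A|\nabla \mf u|^2\,dx
\end{equation}
under the pointwise constraint
\[
\mf u(x)\in\Sigma_{d,K}:=\big\{y\in[0,\infty)^d:\ \text{at most $K-1$ entries of $y$ are positive}\big\}.
\]
Here $A\subset\R^N$, $N\ge2$ and $d\ge K$. For $d=K$ the constraint reads $u_1\cdots u_K=0$, and it is produced by the limit $\beta\to-\infty$ in systems such as
\begin{equation}\label{eq:system}
-\Delta u_i+\lambda_iu_i=\mu_iu_i^{2^*-1}+\beta u_i^{q-1}\prod_{j\ne i}u_j^q,\qquad u_i\in H^1_0(\Omega),\quad Kq=2^*.
\end{equation}
Fan, Giaretto and Soave \cite{FGS} showed that least energy solutions of \eqref{eq:system} converge, unless a component is lost, to minimizers of a partially segregated problem. They left the regularity of these limits open. At small scales the limits are governed by \eqref{eq:problem}, and the optimal regularity for \eqref{eq:problem} has itself been known only in a few cases.

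If $K=2$ the target is a tree and minimizers are Lipschitz \cite{CL,CTV,GrS}. If $d=K=3$, Soave and Terracini \cite{ST1,ST2} proved that the optimal regularity is $C^{0,3/4}$ in every dimension. For general $d$ and $K$, Giaretto \cite{Gi} obtained H\"older continuity with exponents below a threshold which is at most $2/K$.

The closest work is the recent paper \cite{GS} by Giaretto and Soave. In the plane they reach every exponent below $K/(2(K-1))$. For $K=4$ they rule out the planar profile of degree $2/3$ by an explicit competitor, and so reach every exponent below $3/4$, with the endpoint when $d=4$. They conjecture that the same improvement takes place for $K\ge5$, and they ask whether the picture changes in higher dimension. They also exhibit a tetrahedral profile in $\R^3$ of degree less than $2/3$, whose minimality is left open. To our knowledge, no minimizer less regular than $C^{0,3/4}$ was known.

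We prove the conjecture, and we show that its analogue is false whenever $N\ge3$ and $K\ge4$. For $N\ge K-1$ we identify the exponent that replaces $3/4$.

\subsection{Setting and main results}

A map $\mf u\in H^1_{\rm loc}(\Omega,\Sigma_{d,K})$ is a \emph{minimizer} if $D(\mf u,A)\le D(\mf v,A)$ whenever $A\Subset\Omega$ is open and $\mf v\in H^1_{\rm loc}(\Omega,\Sigma_{d,K})$ agrees with $\mf u$ outside $A$. A \emph{minimizing cone} is a nonconstant homogeneous minimizer on the whole space. The number we want to compute is
\[
\gamma(N,d,K):=\sup\big\{\alpha\in[0,1]:\ \text{every minimizer in every $\Omega\subset\R^N$ is of class $C^{0,\alpha}_{\rm loc}$}\big\}.
\]

\begin{theorem}\label{thm:plane}
Let $N=2$ and $d\ge K\ge3$. Every minimizer in $B_1$ satisfies
\[
[\mf u]_{C^{0,3/4}(B_{1/2})}\le C(d,K)\,D(\mf u,B_1)^{1/2},
\]
and $\gamma(2,d,K)=3/4$.
\end{theorem}

In higher dimension the answer involves a spectral problem. For $n\ge2$ and $\psi\in H^1(\Sp^{n-1})\setminus\{0\}$, let $\cR(\psi):=\int|\nabla\psi|^2/\int\psi^2$. We call $(\psi_1,\dots,\psi_K)$ an \emph{$\alpha$-covering} of $\Sp^{n-1}$ if
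\[
\psi_i\ge0,\qquad \psi_i\not\equiv0,\qquad \cR(\psi_i)\le\alpha(\alpha+n-2)\quad\text{for all }i,\qquad \psi_1\cdots\psi_K=0\ \text{ a.e.}
\]
We set
\[
\alpha_{n,K}:=\inf\{\alpha>0:\ \Sp^{n-1}\text{ has an $\alpha$-covering by $K$ functions}\},\qquad \alpha_K:=\alpha_{K-1,K}.
\]
In other words, one covers the sphere by $K$ sets and minimizes the largest of the first Dirichlet eigenvalues of their complements.

\begin{theorem}\label{thm:high}
Let $d\ge K\ge3$ and $N\ge K-1$. Then
\[
\gamma(N,d,K)=\alpha_{N,K}=\alpha_K.
\]
Moreover, there is a minimizing cone $\R^{K-1}\to\Sigma_{K,K}$ of degree $\alpha_K$.
\end{theorem}

\begin{theorem}\label{thm:alpha}
The sequence $(\alpha_K)_{K\ge3}$ is strictly decreasing, $\alpha_3=3/4$, $\alpha_4<2/3$, and
\[
(2+o(1))\frac{\log K}{K}\le\alpha_K\le\frac{4e\log K}{K-e}\qquad\text{as }K\to\infty.
\]
\end{theorem}

Thus no positive exponent works for all $N$ and $K$ at once. In a fixed dimension, however, the regularity does not degenerate as $K$ grows.

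\begin{theorem}\label{thm:all}
For every $N\ge2$ there is $\gamma_N>0$ such that, for all $d\ge K\ge3$,
\[
\max\{\gamma_N,\alpha_K\}\le\gamma(N,d,K)\le\alpha_{\min\{K,N+1\}}.
\]
In particular, $\gamma(N,d,K)=3/4$ if $N=2$ or $K=3$, and $\gamma(N,d,K)<2/3$ in all other cases.
\end{theorem}

We return to \eqref{eq:system}. Let $N\ge3$, let $\Omega$ be a smooth bounded domain, and let $\mu_i>0$ and $\lambda_i>-\lambda_1(\Omega)$. Write $\|v\|_{\lambda_i}^2=\int_\Omega(|\nabla v|^2+\lambda_iv^2)$. By \cite[Theorem 1.4]{FGS}, the fully non-trivial limits of least energy solutions minimize $\frac1N\sum_i\|v_i\|_{\lambda_i}^2$ on
\[
\mathcal M_\infty=\Big\{\mf v\in H^1_0(\Omega,\R^K):\ v_1\cdots v_K\equiv0,\ \ \|v_i\|_{\lambda_i}^2=\mu_i\|v_i\|_{2^*}^{2^*}>0\ \text{ for all }i\Big\}.
\]

\begin{corollary}\label{cor:nls}
Every nonnegative minimizer of this problem belongs to $C^{0,\alpha}(\overline\Omega)$ for all $\alpha<\gamma(N,K,K)$, and in particular for all $\alpha<\alpha_K$.
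\end{corollary}

\begin{remark}
We do not prove regularity at the endpoint $\alpha_K$ for $N\ge3$, and we do not compute $\gamma$ for $3\le N\le K-2$. We expect, but do not prove, that the optimal covering is the regular simplicial one. Its degree is twice the ``laggard'' exponent of \cite{bA}, which for $K=4$ gives the numerical bound $\alpha_4\le0.6153$, see \cite{HbA}. Proposition \ref{prop:main}(b) below shows that the tetrahedral profile of \cite{GS} is minimizing if it is an optimal covering.
\end{remark}

Since $\gamma$ is the least degree of a minimizing cone, the proofs consist in excluding cones in the plane and in producing them in higher dimension.

To exclude a planar cone of degree $a<3/4$, we translate its components by \emph{different} vectors of size $\eps$. These can be chosen so that the energy changes by $O(\eps^2)$ while the zero sets overlap on a small polygon. Removing part of the overlap saves energy of order $\eps^{2a}$.

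To produce cones, we start from an arbitrary covering and use it as boundary datum on a cylinder. The amplitudes of the $K$ components vary slowly along $K-1$ additional space variables. A topological argument forces the minimizer to vanish on a set of codimension at most $K-1$, and a monotonicity formula which continues past the boundary bounds the frequency at these zeros. Dimension reduction then yields a cone in $\R^{K-1}$, with no need to check the minimality of an explicit profile.

The monotonicity formula is of Weiss type \cite{We}, and its continuation by a homogeneous exterior datum is modelled on the extended monotonicity for minimal surfaces in \cite{EWW}. Singularities forced by topology are used to compare densities in \cite{IW}. The equality $\alpha_{N,K}=\alpha_K$ is analogous to the dimension reduction for Gaussian partitions obtained, by other means, in \cite{HT}.

\subsection*{Structure of the paper}
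Section \ref{sec:prelim} reduces the problem to minimizing cones. Section \ref{sec:plane} treats the plane. Section \ref{sec:cones} contains the construction of cones and the proof of Theorem \ref{thm:high}. Theorems \ref{thm:alpha} and \ref{thm:all} are proved in Section \ref{sec:estimates}, and Corollary \ref{cor:nls} in Section \ref{sec:nls}.

\section{Reduction to minimizing cones}\label{sec:prelim}

Most of this section has counterparts in \cite{GS,ST2}; in particular, Proposition \ref{prop:decay} is a quantitative form of \cite[Theorem 1.6]{GS}. We include proofs because we need uniform estimates. Here we allow $d\ge K\ge1$, and write $\Sigma=\Sigma_{d,K}$ and $S_r=\pa B_r$.

The constraint is preserved if we replace $u_i$ by $(u_i-\varphi)^+$ with $\varphi\ge0$, multiply $u_i$ by a positive function, or compose $\mf u$ with a diffeomorphism. Hence each component of a minimizer is subharmonic, the Pohozaev identity holds, and
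\begin{equation}\label{eq:outer}
D(u_i,B_r(x))=\int_{S_r(x)}u_i\,\pa_\nu u_i\qquad\text{for a.e. }r.
\end{equation}
For a given center $x$, set
\[
E(r)=r^{2-N}D(\mf u,B_r(x)),\qquad H(r)=r^{1-N}\int_{S_r(x)}|\mf u|^2,\qquad \cN(r)=\cN(\mf u,x,r)=\frac{E(r)}{H(r)}.
\]
Almgren's classical computation gives the following for a non-trivial minimizer in a connected set. One has $H>0$ and $(\log H)'=2\cN/r$, the functions $E$ and $\cN$ are nondecreasing, and $\cN\equiv a$ exactly when $\mf u$ is $a$-homogeneous about $x$.

Let $y_{(K)}$ be the $K$-th largest entry of $y\in\R^d$. The formula $\pi(y)_i=(y_i-y_{(K)}^+)^+$ defines a Lipschitz retraction onto $\Sigma$. It is built from maxima and minima, so $\mf v\mapsto\pi(\mf v)$ is continuous in $H^1$.

Given a ball $B$ and an open set $G$, we say that $\mf u\in H^1(B,\Sigma)$ is \emph{$\delta$-minimizing relative to $G$} if $D(\mf u,B)\le D(\mf v,B)+\delta$ for all $\mf v\in H^1(B,\Sigma)$ that agree with $\mf u$ outside $G$ and near $\pa B$.

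\begin{lemma}\label{lem:compact}
Let $\mf u_n$ be $\delta_n$-minimizing in $B$ relative to $G$, with $\delta_n\to0$ and $D(\mf u_n,B)$ bounded.
\begin{enumerate}
\item[(a)] Let $G=B$. Pass to a subsequence and relabel so that the means of the first $\ell\ge0$ components tend to $+\infty$ and the other means are bounded. Let $y_n\in\R^d$ consist of the first $\ell$ means followed by zeros. Then $\ell\le K-1$ and, along a subsequence, $\mf u_n-y_n\to(\mf h,\mf w)$ in $H^1_{\rm loc}(B)$, where $\mf h$ is harmonic and $\mf w$ is a minimizer with values in $\Sigma_{d-\ell,K-\ell}$.
\item[(b)] Let $\mf u_n\rightharpoonup\mf u$ in $H^1(B)$ and $\mf u_n=\mf g_n$ outside $G$, where $\mf g_n\to\mf g$ strongly in $H^1(B,\Sigma)$. Then $\mf u_n\to\mf u$ in $H^1_{\rm loc}(B)$, and $\mf u$ is $0$-minimizing relative to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), a subsequence of $\mf u_n-y_n$ converges weakly and a.e. to some $\mf u$. It follows that $\ell\le K-1$ and that $\mf u$ takes values in $T=\R^\ell\times\Sigma_{d-\ell,K-\ell}$. In case (b), put $y_n=0$ and $T=\Sigma$.

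Let $\mf v\in H^1(B,T)$ agree with $\mf u$ outside $G\cap B_\rho$, where $B_\rho\Subset B$ is concentric. Define $\mf v_n=(\mf v+y_n)^+$ componentwise in case (a), and $\mf v_n=\pi(\mf v+\mf g_n-\mf g)$ in case (b). Then $\mf v_n$ takes values in $\Sigma$, agrees with $\mf u_n$ outside $G$, and $\mf v_n-y_n\to\mf v$ in $H^1$.

We may assume that $|\nabla\mf u_n|^2dx$ converges weakly to a measure $m$. Take $\rho<s<t$ with $B_t\Subset B$ and $m(S_s)=0$, and a cut-off $\eta$ equal to $1$ on $B_s$ and to $0$ outside $B_t$. Compare $\mf u_n$ with $\pi(\eta\mf v_n+(1-\eta)\mf u_n)$. Since $\mf v_n-\mf u_n\to0$ in $L^2(B_t\setminus B_s)$, we get
\[
m(B_s)\le D(\mf v,B_s)+Cm(\overline{B_t}\setminus B_s)+CD(\mf u,B_t\setminus B_s).
\]
Letting $t\downarrow s$ gives $D(\mf u,B_s)\le m(B_s)\le D(\mf v,B_s)$. This proves minimality, and the choice $\mf v=\mf u$ proves strong convergence.
\end{proof}

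\begin{lemma}\label{lem:add}
\begin{enumerate}
\item[(a)] Let $\mf u$ be a bounded minimizer with values in $\Sigma_{d,K}$. Then $(\mf u,0)$ is a minimizer with values in $\Sigma_{d+1,K}$. For any constant $M\ge\sqrt d\,\|\mf u\|_\infty$, the map $(\mf u,M)$ is a minimizer with values in $\Sigma_{d+1,K+1}$.
\item[(b)] A map $\mf u$ is a minimizer in $\R^N$ if and only if $(x,z)\mapsto\mf u(x)$ is a minimizer in $\R^{N+m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(v_1,\dots,v_{d+1})$ be a competitor. In the first case drop $v_{d+1}$. In the second case take $(\min\{v_i,v_{d+1}/\sqrt d\})_{i\le d}$, which vanishes where $v_{d+1}=0$. Either way we obtain a competitor for $\mf u$ with no more energy.

(b) One implication follows by slicing. For the other, given a competitor $\mf v$ for $\mf u$, use $\pi(\eta(z)\mf v+(1-\eta(z))\mf u)$, where $\eta$ is a cut-off between $B_R$ and $B_{R+1}$, and let $R\to\infty$.
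\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mf u=(|x|^a\psi_i)_i$ be a minimizing cone in $\R^N$. Then at least $K$ components are non-trivial, and each non-trivial component has $\cR(\psi_i)=a(a+N-2)$. Consequently $a\ge\alpha_{N,K}>0$.
\end{lemma}

\begin{proof}
With fewer than $K$ non-trivial components, harmonic replacement is admissible. Then $\mf u$ is harmonic and nonnegative in $\R^N$, hence constant. The value of $\cR(\psi_i)$ follows from \eqref{eq:outer}, so any $K$ non-trivial components form an $a$-covering. In every covering one function vanishes on at least a fraction $1/K$ of the sphere, so $\alpha_{N,K}>0$ by the Poincar\'e inequality.
\end{proof}

Let $\mu=\mu(N,d,K)$ be the infimum of the set consisting of $1$ and of the degrees of all minimizing cones $\R^N\to\Sigma_{d-\ell,K-\ell}$, $0\le\ell\le K-1$. Adding a constant function to a covering shows that $\alpha_{N,K}$ is nonincreasing in $K$. Hence
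\begin{equation}\label{eq:mu lower}
\mu(N,d,K)\ge\min\{1,\alpha_{N,K}\}>0.
\end{equation}

\begin{lemma}\label{lem:gap}
If $0<\delta<\alpha<\mu$, there is $L>1$ such that the frequency of a minimizer cannot stay in $[\delta,\alpha]$ on an interval $[r,Lr]$.
\end{lemma}

\begin{proof}
Otherwise, by monotonicity, there are minimizers whose frequencies lie in $[\delta,\alpha]$ and vary by $o(1)$ on intervals $[r_n/n,nr_n]$. Rescale so that $r_n=1$ and $H(1)=1$. By Lemma \ref{lem:compact}(a), with $\ell=0$, they converge to a minimizing cone with degree in $[\delta,\alpha]$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:decay}
For $0<\alpha<\mu$ there is $C$ such that every minimizer in $B_1$ satisfies $E(r)\le Cr^{2\alpha}E(1)$ for $r\le1$, and $[\mf u]_{C^{0,\alpha}(B_{1/2})}\le CE(1)^{1/2}$. Moreover, $\gamma(N,d,K)=\mu(N,d,K)$.
\end{proposition}

\begin{proof}
We use induction on $K$, the case $K=1$ being trivial. Fix $\alpha'\in(\alpha,\mu)$. By the inductive hypothesis, the limits in Lemma \ref{lem:compact}(a) with $\ell\ge1$ satisfy $E(r)\le C_0r^{2\alpha'}E(1)$. Choose $\theta\in(0,1)$ with $C_0\theta^{2\alpha'}<\theta^{2\alpha}$. There is $\delta\in(0,\alpha')$ such that
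\begin{equation}\label{eq:small}
\cN(r)\le\delta\quad\Longrightarrow\quad E(\theta r)\le\theta^{2\alpha}E(r).
\end{equation}
Indeed, a sequence of counterexamples normalized by $r=1$ and $E(1)=1$ has $H(1)\to\infty$. Hence $\ell\ge1$, and strong convergence gives a contradiction.

Split $(0,1)$ into three intervals, possibly empty, according to whether $\cN\ge\alpha'$, $\delta<\cN<\alpha'$ or $\cN\le\delta$. On the first, $r^{-2\alpha'}E=\cN r^{-2\alpha'}H$ is nondecreasing. The endpoints of the second have ratio at most $L$, and $E$ is nondecreasing. On the third we iterate \eqref{eq:small}. This proves the decay, and Morrey's lemma gives the H\"older estimate.

Thus $\gamma\ge\mu$. Conversely, by Lemma \ref{lem:add}(a), a cone of degree $a<1$ with values in $\Sigma_{d-\ell,K-\ell}$ gives a minimizer $B_1\to\Sigma_{d,K}$ that is no better than $C^{0,a}$.
\end{proof}

In particular, let $y$ be a zero of a non-trivial minimizer $\mf u$. Along subsequences of $r\to0$, the maps $\mf u(y+r\,\cdot)/H(r)^{1/2}$ converge in $H^1_{\rm loc}$ and locally uniformly. Each limit is a minimizing cone of degree $\cN(\mf u,y,0^+)$, which we call a \emph{blow-up} at $y$.

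\section{The planar case}\label{sec:plane}

We first describe cones of degree less than one; compare the classification in \cite{GS}.

\begin{lemma}\label{lem:sectors}
Let $\mf u$ be a minimizing cone in $\R^2$ of degree $a<1$. Then $a>1/2$. Each non-trivial component vanishes on a closed sector $Z_i$ of opening $\omega=2\pi-\pi/a\in(0,\pi)$, and equals $A_ir^a\sin(a(\theta-\theta_i))$ elsewhere. Moreover:
\begin{enumerate}
\item[(a)] each boundary ray of $Z_i$ also bounds a sector $Z_j$ lying on the other side of the ray, with $A_j=A_i$;
\item[(b)] away from these rays, exactly $K-1$ components are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
A component is harmonic where it is positive. So its positivity set is a single sector of opening $\pi/a\in(\pi,2\pi]$, on which it has the stated form. If $a=1/2$, all non-trivial components are positive a.e., which contradicts Lemma \ref{lem:lower}.

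For $Y\in C_c^\infty(\R^2,\R^2)$, a change of variables shows that the energy of $u_i\circ(\mathrm{id}-\eps Y)$ in a large ball is smooth in $\eps$ near $0$. Its derivative at $\eps=0$ is
\begin{equation}\label{eq:first}
\int\big(|\nabla u_i|^2\operatorname{div}Y-2DY\nabla u_i\cdot\nabla u_i\big)=-a^2A_i^2\int_{\pa Z_i}r^{2a-2}\,Y\cdot n_i,
\end{equation}
where $n_i$ is the unit normal pointing into $Z_i$. The vertex does not contribute, since $a>1/2$.

Take $Y$ supported near a point, other than the origin, of a boundary ray. Deforming all components, we see from \eqref{eq:first} that the ray bounds sectors on both of its sides. Let $Z_i$ and $Z_j$ be two such sectors. Near the point, exactly one of $u_i,u_j$ is positive a.e., so we may also deform these two components alone. This gives $A_i=A_j$ and proves (a).

Suppose that fewer than $K-1$ components are positive between two consecutive rays. By (a), some component vanishes there and is positive across one of the two rays. Its harmonic replacement in a small disc centered on that ray is admissible and has less energy. This proves (b).
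\end{proof}

\begin{proposition}\label{prop:34}
Every minimizing cone in $\R^2$ has degree at least $3/4$.
\end{proposition}

\begin{proof}
Suppose that $a<3/4$, that is, $0<\omega<2\pi/3$. Rotate so that one zero sector is $\{0\le\theta\le\omega\}$, and apply Lemma \ref{lem:sectors}(a) repeatedly. There are finitely many components, so $\omega=2\pi s/\ell$ with $s,\ell$ coprime, and $\ell\ge4$. We find distinct components $u_0,\dots,u_{\ell-1}$ with equal amplitudes and
\[
Z_j=\{j\omega\le\theta\le(j+1)\omega\}.
\]
Almost every point lies in exactly $s$ of these sectors. We modify only these components. The constraint then holds as long as at least $s$ of them vanish at almost every point. Indices are taken modulo $\ell$, and $e_j=(\cos j\omega,\sin j\omega)$.

\medskip
\noindent\textit{Step 1: translations that create an overlap.}
Define
\[
(c_0,c_1,c_2,c_3)=\begin{cases}(\sin\omega,\,-\sin2\omega,\,\sin\omega,\,0)&\text{if }\omega<\pi/2,\\ (1,\,-1,\,1,\,-1)&\text{if }\omega=\pi/2,\\ (\sin2\omega,\,-\sin3\omega,\,0,\,\sin\omega)&\text{if }\pi/2<\omega<2\pi/3,\end{cases}
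\]
and $c_j=0$ for the other indices. In each case $\sum_jc_je_j=0$ and $c_0c_1<0$. Choose points $p_j$ with
\begin{equation}\label{eq:pj}
p_j-p_{j-1}=c_je_j .
\end{equation}
The closed polygon $p_0p_1\cdots p_{\ell-1}$ bounds an open triangle or square $P$. It runs clockwise, because $\det(c_0e_0,c_1e_1)=c_0c_1\sin\omega<0$.

The positively oriented boundary of $Z_j+p_j$ is the ray $p_j+\R_+e_j$ minus the ray $p_j+\R_+e_{j+1}$. Sum over $j$. By \eqref{eq:pj}, the two rays with direction $e_j$ cancel except for the segment from $p_j$ to $p_{j-1}$. The sum is therefore the positively oriented boundary of $P$, and $\sum_j\chi_{Z_j+p_j}-\chi_P$ is a.e. constant. Evaluating far away in a generic direction, we obtain
\begin{equation}\label{eq:cover}
\sum_j\chi_{Z_j+p_j}=s+\chi_P\qquad\text{a.e. in }\R^2.
\end{equation}
The sectors are closed and invariant under dilations. Hence, for each $\tau\ge0$, \emph{every} point lies in at least $s$ of the sets $Z_j+\tau p_j$.

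\medskip
\noindent\textit{Step 2: the cost of the translations.}
Take $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\eta=1$ on $B_{1/2}$, and set
\[
v_j^\eps(x)=u_j(x-\eps\eta(x)p_j),\qquad\eps>0.
\]
By Step 1 with $\tau=\eps\eta(x)$, this is an admissible competitor. Add up \eqref{eq:first} with $Y=\eta p_j$ for the $j$-th component. On the ray $\R_+e_j$ the normals $n_{j-1}$ and $n_j$ are opposite, and $(p_j-p_{j-1})\cdot n_j=0$. So the first variation vanishes, and
\[
\sum_jD(v_j^\eps,B_1)=\sum_jD(u_j,B_1)+O(\eps^2).
\]

\medskip
\noindent\textit{Step 3: the gain from the overlap.}
In $B_{1/2}$ we have $v_j^\eps(x)=\eps^aV_j(x/\eps)$, where $V_j=u_j(\cdot-p_j)$. Take a small disc centered at a generic point of an edge of $P$. By \eqref{eq:cover}, some $V_j$ vanishes on the half of the disc that lies in $P$ and is positive on the other half. Replace this $V_j$ in the disc by its harmonic extension. This lowers its energy by some $c>0$, and at least $s$ components still vanish a.e., since $s+1$ of them vanished in $P$.

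Scaling back, we obtain a competitor for $\mf u$ with energy $D(\mf u,B_1)-c\eps^{2a}+O(\eps^2)$. As $a<1$, this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Propositions \ref{prop:decay} and \ref{prop:34} give $\gamma(2,d,K)\ge3/4$. There is a minimizing cone $\R^2\to\Sigma_{3,3}$ of degree $3/4$, by \cite{ST2} or by Section \ref{sec:cones} below, so equality holds.

It remains to prove that $E(r)\le Cr^{3/2}E(1)$. We use induction on $K\ge1$. It suffices to show that $E(r)\le C(r/R)^{3/2}E(R)$ for $r<R$ in each of the four intervals on which
\[
\cN\ge\tfrac34,\qquad \tfrac34-\delta\le\cN<\tfrac34,\qquad \delta<\cN<\tfrac34-\delta,\qquad \cN\le\delta,
\]
where $\delta=\delta(d,K)$ is small. The first and third are treated as in Proposition \ref{prop:decay}.

If $\cN(R)\le\delta$, the H\"older estimate of Proposition \ref{prop:decay} shows that one component is positive in $B_{R/2}$. There it is harmonic, and the others form a minimizer with values in $\Sigma_{d-1,K-1}$. So the inductive hypothesis settles the fourth interval.

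Consider the second interval. By Lemma \ref{lem:sectors}(b), a cone of degree $3/4$ has exactly $p=3(K-1)/2$ non-trivial components. The set of such cones with $H(1)=1$ is compact, possibly empty. So there is $c>0$ such that each non-trivial component carries at least a fraction $3c$ of the energy in $B_1$. Each also vanishes at a point of $S_1$ where $K-1$ other components are positive, and this property persists under uniform approximation by maps into $\Sigma$.

Write $D_i(r)=D(u_i,B_r)$. By compactness, if $\delta$ is small and $\cN\in[\frac34-\delta,\frac34]$ on $[\delta r,r/\delta]$, there is a set $I$ of $p$ indices such that
\[
D_i(r)\ge2cE(r)\ \text{ and $u_i$ has a zero on $S_r$, for }i\in I;\qquad D_i(r)\le cE(r)\ \text{ for }i\notin I.
\]
These radii form an interval, and by continuity $I$ is the same for all of them.

We now use the computation of Alt, Caffarelli and Friedman \cite{ACF}. Let $\vartheta_i(r)$ be the angular measure of $\{u_i>0\}\cap S_r$. By \eqref{eq:outer} and Wirtinger's inequality, $rD_i'/D_i\ge2\pi/\vartheta_i$ for $i\in I$ and a.e. such $r$. Since $\sum_i\vartheta_i\le2\pi(K-1)$,
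\[
\sum_{i\in I}\frac{rD_i'}{D_i}\ge\frac{p^2}{K-1}=\frac{3p}2 .
\]
Thus $\prod_{i\in I}r^{-3/2}D_i(r)$ is nondecreasing, and it is comparable with $(r^{-3/2}E(r))^p$. The two ends of the second interval that were left out cost only a power of $\delta$, because $E$ is nondecreasing. Morrey's lemma concludes the proof.
\end{proof}

\section{Construction of minimizing cones}\label{sec:cones}

Let $g_n$ be the standard Gaussian measure on $\R^n$, and let $f=|x|^\alpha\psi(x/|x|)$ with $\alpha>0$. Polar coordinates give
\begin{equation}\label{eq:gauss}
\frac{\int|\nabla f|^2\,dg_n}{\int f^2\,dg_n}=\frac{\cR(\psi)+\alpha^2}{2\alpha+n-2}.
\end{equation}
So $\cR(\psi)\le\alpha(\alpha+n-2)$ if and only if the left-hand side is at most $\alpha$. This condition is not affected by adding dummy variables. Hence the homogeneous extension of an $\alpha$-covering restricts to an $\alpha$-covering of every higher-dimensional sphere, and $\alpha_{n,K}$ is nonincreasing in $n$.

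\begin{proposition}\label{prop:main}
Let $n\ge2$ and $K\ge3$, let $(\psi_i)$ be a bounded $\alpha$-covering of $\Sp^{n-1}$, and put $v_i=|x|^\alpha\psi_i(x/|x|)$.
\begin{enumerate}
\item[(a)] For every $\alpha'>\alpha$ there is a minimizing cone $\R^{K-1}\to\Sigma_{K,K}$ of degree less than $\alpha'$.
\item[(b)] If $\alpha=\alpha_{n+K-1,K}$, there are $t_1,\dots,t_K\ge0$ such that $(t_iv_i)_i$ is a minimizing cone in $\R^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m=K-1$ and $\Sigma=\Sigma_{K,K}$. We regard the simplex $\Delta=\{t\in[0,1]^K:\sum_it_i=1\}$ as a convex body in $\R^m$, and denote by $t(\zeta)$ the point of $\Delta$ nearest to $\zeta\in\R^m$. For $(x,z)\in\R^n\times\R^m$ and small $\eps>0$, define
\[
\mf g^\eps(x,z)=\big(t_i(\eps z)v_i(x)\big)_i\in\Sigma,\qquad G=\{|x|<1\},\qquad G_\eps=G\cap\{|z|<\eps^{-2}\}.
\]
Let $\mf w^\eps$ minimize $D(\cdot,G_\eps)$ among the maps in $H^1_{\rm loc}(\R^{n+m},\Sigma)$ that equal $\mf g^\eps$ outside $G_\eps$. By truncation we may assume $w_i^\eps\le\|\psi_i\|_\infty$ in $G$.

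\medskip
\noindent\textit{Step 1: limits as $\eps\to0$.}
Consider balls centered at a point of $\overline G$. Let $1\le r<R\le2$, and let $\eta$ be a cut-off between $B_r$ and $B_R$. Comparison with $\pi(\eta\mf g^\eps+(1-\eta)\mf w^\eps)$ gives
\[
D(\mf w^\eps,B_r)\le CD(\mf w^\eps,B_R\setminus B_r)+C(R-r)^{-2}.
\]
By hole filling and the usual iteration,
\begin{equation}\label{eq:local}
D(\mf w^\eps,B_1(y))\le C\qquad\text{for all }y\in\overline G,
\end{equation}
with $C$ independent of $y$ and $\eps$.

Let $\eps_j\to0$ and $z_j\in\eps_j^{-1}\Delta$, with $\eps_jz_j\to t\in\Delta$. The maps $\mf g^{\eps_j}(x,z_j+z)$ converge in $H^1_{\rm loc}$ to the $\alpha$-homogeneous map $\mf g(x,z)=(t_iv_i(x))_i$. By Lemma \ref{lem:compact}(b) and Proposition \ref{prop:decay}, a subsequence of $\mf w^{\eps_j}(x,z_j+z)$ converges in $H^1_{\rm loc}(\R^{n+m})$, and locally uniformly in $G$, to a map $\mf w$.

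This limit is bounded in $G$, satisfies \eqref{eq:local}, equals $\mf g$ outside $G$, and is $0$-minimizing relative to $G$ in every ball. It is non-trivial in $G$, because its trace on $\pa G$ is. Steps 2 and 3 concern an arbitrary limit of this kind.

\medskip
\noindent\textit{Step 2: $\cN(\mf w,0,r)\le\alpha$ for $r<1$.}
Let $\kappa=n+m-2+2\alpha$. For all $R>0$, including $R>1$, set
\[
W(R)=R^{-\kappa}D(\mf w,B_R)-\alpha R^{-\kappa-1}\int_{S_R}|\mf w|^2 .
\]
Let $\widehat{\mf w}$ be the $\alpha$-homogeneous extension of $\mf w|_{S_R}$ to $B_R$. If $y\in B_R\setminus G$, then $Ry/|y|\notin G$. Since $\mf g$ is homogeneous, $\widehat{\mf w}=\mf g$ in $B_R\setminus G$. So $\widehat{\mf w}$ is an admissible competitor, and for a.e. $R$
\[
D(\mf w,B_R)\le D(\widehat{\mf w},B_R)=\frac R\kappa\int_{S_R}\Big(|\nabla_\tau\mf w|^2+\frac{\alpha^2}{R^2}|\mf w|^2\Big).
\]
Differentiating $W$ and inserting this inequality, we obtain
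\begin{equation}\label{eq:weiss}
W'(R)\ge R^{-\kappa}\int_{S_R}\Big|\pa_\nu\mf w-\frac\alpha R\mf w\Big|^2\ge0 .
\end{equation}

As $R\to\infty$, the energies of $\mf w$ and $\mf g$ in $B_R\cap G$ are $O(R^m)$, and the integrals of their squares over $S_R\cap G$ are $O(R^{m-1})$. Since $\kappa>m$, it follows that
\[
W(+\infty)=D(\mf g,B_1)-\alpha\int_{S_1}|\mf g|^2=\frac1\kappa\int_{S_1}\big(|\nabla_\tau\mf g|^2-\alpha(\alpha+n+m-2)|\mf g|^2\big).
\]
This is nonpositive, because $(v_i)$ restricts to an $\alpha$-covering of $\Sp^{n+m-1}$. Hence $W\le0$ on $(0,\infty)$, which proves the claim.

\medskip
\noindent\textit{Step 3: if $t_i=0$, then $0=w_i(0)<\max_jw_j(0)$.}
The function $w_i$ is subharmonic in $G$ and has zero trace. By \eqref{eq:local} we may test with $w_ie^{-\sigma|z|}$, which gives
\[
\int_G|\nabla w_i|^2e^{-\sigma|z|}\le\sigma^2\int_Gw_i^2e^{-\sigma|z|}.
\]
For small $\sigma$, the Poincar\'e inequality in $x$ yields $w_i\equiv0$. Harmonic replacement of the other components is then admissible, so they are harmonic in $G$. They are nonnegative and do not all vanish, so one of them is positive.

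\medskip
\noindent\textit{Step 4: a large set of zeros with low frequency.}
By Steps 1--3 and an argument by contradiction, the following holds for all small $\eps$, all $z\in\eps^{-1}\Delta$ and $x=0$:
\begin{gather}
\cN\big(\mf w^\eps,(x,z),\tfrac12\big)<\alpha',\label{eq:freq}\\
t_i(\eps z)=0\quad\Longrightarrow\quad w_i^\eps(x,z)<\max_jw_j^\eps(x,z).\label{eq:face}
\end{gather}
Fix such an $\eps$. By continuity, and since $\Delta$ and its faces are compact, both properties hold for all $|x|<\rho$, for some $\rho\in(0,\frac12)$.

Fix $x$ with $|x|<\rho$, and consider the closed sets
\[
F_i=\big\{t\in\Delta:\ w_i^\eps(x,t/\eps)=\max_jw_j^\eps(x,t/\eps)\big\}.
\]
By \eqref{eq:face}, every $t\in\Delta$ belongs to some $F_i$ with $t_i>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed sets with this property have a common point. At that point all $K$ components are equal. Their product is zero, so they all vanish.

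Thus the set $Z$ of zeros of $\mf w^\eps$ in $\{|x|<\rho\}\times\eps^{-1}\Delta$ projects onto a ball of $\R^n$. In particular $\cH^n(Z)>0$. By \eqref{eq:freq}, every blow-up at a point of $Z$ has degree less than $\alpha'$.

\medskip
\noindent\textit{Step 5: proof of (a).}
We apply Federer's dimension reduction; see \cite[Appendix A]{Si}. There is a point $y\in Z$ with $\limsup_{r\to0}r^{-n}\cH^n_\infty(Z\cap B_r(y))>0$. Blow-ups converge locally uniformly, and $\cH^n_\infty$ is upper semicontinuous on compact sets. So some blow-up $\mf u$ at $y$ is a minimizing cone of degree $a<\alpha'$ with $\cH^n(\{\mf u=0\})>0$.

Suppose that the subspace $V$ of directions along which $\mf u$ is invariant has dimension less than $n$. Then we can repeat the argument at a zero $y'\notin V$. The new cone is invariant along $V\oplus\R y'$, and its zero set has positive $\cH^n$ measure. Its degree is $\cN(\mf u,y',0^+)\le\cN(\mf u,y',+\infty)=a$.

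After finitely many steps we reach a cone that is invariant along an $n$-dimensional subspace. By Lemma \ref{lem:add}(b), it gives a minimizing cone in $\R^{K-1}$ of degree less than $\alpha'$.

\medskip
\noindent\textit{Step 6: proof of (b).}
By Step 4 we can choose the points $z_j$ in Step 1 so that $\mf w^{\eps_j}(0,z_j)=0$. Then $\mf w(0)=0$. Lemma \ref{lem:lower}, applied to a blow-up at $0$, gives $\cN(\mf w,0,0^+)\ge\alpha_{n+m,K}=\alpha$. Hence $W\ge0$ near $0$, and Step 2 forces $W\equiv0$. By \eqref{eq:weiss}, $\mf w$ is $\alpha$-homogeneous. It equals $\mf g$ outside $G$, and therefore everywhere. By scaling, $\mf g$ is a minimizer in $\R^{n+m}$, and Lemma \ref{lem:add}(b) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $n\ge2$ and $\alpha>\alpha_{n,K}$. By truncation, $\Sp^{n-1}$ has a bounded $\alpha$-covering. So Proposition \ref{prop:main}(a) gives minimizing cones $\R^{K-1}\to\Sigma_{K,K}$ whose degrees $a_j$ satisfy $\limsup_ja_j\le\alpha_{n,K}$. By Lemma \ref{lem:lower}, $a_j\ge\alpha_K$. Together with the monotonicity in $n$, this gives
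\begin{equation}\label{eq:stable}
\alpha_K\le\alpha_{n,K}\quad\text{for all }n\ge2,\qquad \alpha_K=\alpha_{n,K}\quad\text{for all }n\ge K-1 .
\end{equation}
For $n=K-1$ we have $a_j\to\alpha_K$. Normalized by $H(1)=1$, the cones converge along a subsequence to a minimizing cone of degree $\alpha_K$.

In any covering of $\Sp^1$, some function is positive on a set of length at most $2\pi(K-1)/K$. Wirtinger's inequality, and the example of $K$ equal arcs, give
\begin{equation}\label{eq:circle}
\alpha_{2,K}=\frac K{2(K-1)} .
\end{equation}
In particular $\alpha_K<1$. Let $N\ge K-1$. By Lemma \ref{lem:add}, the cone just found gives $\mu(N,d,K)\le\alpha_K$. The opposite inequality follows from \eqref{eq:mu lower} and \eqref{eq:stable}. We conclude by Proposition \ref{prop:decay}.
\end{proof}

\section{Estimates for the optimal exponent}\label{sec:estimates}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
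\textit{Step 1: strict inequalities.}
By \eqref{eq:stable} and \eqref{eq:circle}, $\alpha_3=3/4$ and $\alpha_4\le2/3$. If $\alpha_4=2/3$, then Proposition \ref{prop:main}(b) applies to the covering of $\Sp^1$ by four equal arcs. It yields a planar minimizing cone of degree $2/3$, which contradicts Proposition \ref{prop:34}.

Let $K\ge4$, and take a minimizing cone $\R^{K-2}\to\Sigma_{K-1,K-1}$ of degree $\alpha_{K-1}$. Its trace, completed by $\psi_K\equiv1$, is a bounded $\alpha_{K-1}$-covering by $K$ functions. Hence $\alpha_K\le\alpha_{K-1}$. In case of equality, Proposition \ref{prop:main}(b) gives a minimizing cone $(t_iv_i)_i$. Lemma \ref{lem:lower} then requires $t_K>0$ and $\cR(\psi_K)>0$, which is false.

\medskip
\noindent\textit{Step 2: the upper bound.}
Let $L=\sqrt{2\log K}$. On $\R^K$ set
\[
M(x)=\max_jx_j,\qquad f_i=\min\{1,L(M-x_i)\},\qquad A_i=\{M-x_i<1/L\}.
\]
Then $f_1\cdots f_K=0$, $f_i=1$ outside $A_i$, and $|\nabla f_i|^2\le2L^2\chi_{A_i}$ a.e. We shift the variable $x_i$ by $1/L$, and then use symmetry and Jensen's inequality:
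\[
g_K(A_i)\le\int_{\{x_i=M\}}e^{x_i/L}\,dg_K=\frac1K\int e^{M/L}\,dg_K\le\frac1K\Big(\int e^{LM}\,dg_K\Big)^{1/L^2}\le\frac{(Ke^{L^2/2})^{1/L^2}}K=\frac eK .
\]
Hence $\int|\nabla f_i|^2dg_K\le b\int f_i^2dg_K$, with $b=4e\log K/(K-e)$.

For $\xi$ uniformly distributed on $\Sp^{n-1}$, the law of $\sqrt n(\xi_1,\dots,\xi_K)$ tends to $g_K$ as $n\to\infty$. So the functions $\psi_i(\xi)=f_i(\sqrt n\xi_1,\dots,\sqrt n\xi_K)$ satisfy $\cR(\psi_i)\le(b+o(1))n$. Thus $\alpha_{n,K}\le b+o(1)$, and $\alpha_K\le b$ by \eqref{eq:stable}.

\medskip
\noindent\textit{Step 3: the lower bound.}
Take a minimizing cone of degree $\alpha_K$ with values in $\Sigma_{K,K}$. Its $K$ components are non-trivial, and one of them vanishes on a set of Gaussian measure at least $1/K$. For this component the quotient \eqref{eq:gauss} equals $\alpha_K$.

By Ehrhard's inequality \cite{Eh}, the monotone rearrangement of a function with respect to Gaussian measure has no larger Gaussian Dirichlet integral. Let $\phi$ be the standard Gaussian density on $\R$, and define $\tau$ by $\int_\tau^\infty\phi=1/K$. We obtain a function $f\ge0$ on $\R$ with
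\[
f(\tau)=0,\qquad \int f^2\phi=1,\qquad \int(f')^2\phi\le\alpha_K .
\]
Since $\alpha_K\to0$, the Gaussian Poincar\'e inequality shows that $f\ge1-o(1)$ somewhere in $[-1,0]$. By the Cauchy--Schwarz inequality,
\[
1-o(1)\le\alpha_K\int_{-1}^\tau\frac{ds}{\phi(s)}=(1+o(1))\frac{\alpha_K}{\tau\phi(\tau)} .
\]
Finally, $\tau\phi(\tau)\sim\tau^2/K\sim2(\log K)/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $K'=\min\{K,N+1\}$. Theorem \ref{thm:high} gives a minimizing cone $\R^{K'-1}\to\Sigma_{K',K'}$ of degree $\alpha_{K'}$, and the upper bound follows from Lemma \ref{lem:add}. The bound $\gamma\ge\alpha_K$ follows from \eqref{eq:mu lower} and \eqref{eq:stable}.

It remains to bound from below, in terms of $N$ only, the degree $a\le1/2$ of a minimizing cone $\mf u=(|x|^a\psi_i)_i$ in $\R^N$, for arbitrary $d$ and $K$. In the rest of the proof constants depend only on $N$. We discard the trivial components; by Lemma \ref{lem:lower} we still have $d\ge K$. Set $s=d-K+1$ and $\sigma=s/d$. Order the components so that $h_i=\int_{S_1}\psi_i^2$ is nondecreasing in $i$.

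By \eqref{eq:outer}, $D(u_i,B_1)=ah_i$. Expanding in spherical harmonics, we see that the harmonic extension of $\psi_i$ has energy at most
\[
\frac1{N-1}\int_{S_1}|\nabla\psi_i|^2=ah_i-\frac{a(1-a)}{N-1}h_i .
\]
So harmonic replacement of $u_i$ in $B_{1/2}$ saves at least $cah_i$. We make this replacement for all $i>s$, and multiply $u_1,\dots,u_s$ by a cut-off that vanishes on $B_{1/2}$ and equals $1$ outside $B_1$. The result is admissible, so $ca\sum_{i>s}h_i\le C\sum_{i\le s}h_i$. By the ordering,
\begin{equation}\label{eq:a1}
a(1-\sigma)\le C\sigma .
\end{equation}

At least $s$ components vanish at each point. Hence some $\psi_i$ vanishes on at least a fraction $\sigma$ of the sphere. Let $\bar\psi_i$ be its mean. Fix $p=p(N)>2$ for which the Sobolev--Poincar\'e inequality holds on $\Sp^{N-1}$. Then $\|\psi_i-\bar\psi_i\|_p^2\le Cah_i$. This gives both $\bar\psi_i^{\,2}\sigma^{2/p}\le Cah_i$ and $h_i\le C\bar\psi_i^{\,2}+Cah_i$, and therefore
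\begin{equation}\label{eq:a2}
\sigma^{2/p}\le Ca .
\end{equation}
Since $p>2$, inequalities \eqref{eq:a1} and \eqref{eq:a2} force $\sigma\ge c$, and then $a\ge\gamma_N>0$.

The last assertion of the theorem follows from the bounds just proved and Theorems \ref{thm:plane} and \ref{thm:alpha}.
\end{proof}

\section{Limits of least energy solutions under strong competition}\label{sec:nls}

\begin{proof}[Proof of Corollary \ref{cor:nls}]
Let $\mf u$ be a nonnegative minimizer on $\mathcal M_\infty$. Rescaling each component separately, we see that $\mf u$ minimizes
\[
\sum_iR_i(v_i),\qquad R_i(v)=\frac1N\mu_i^{-\frac{N-2}2}\frac{\|v\|_{\lambda_i}^N}{\|v\|_{2^*}^N},
\]
among all $\mf v\in H^1_0(\Omega,\Sigma_{K,K})$ with non-trivial components.

\medskip
\noindent\textit{Step 1: almost minimality.}
The variations $(u_i-\eps\varphi)^+$, with $\varphi\ge0$, give $-\Delta u_i+\lambda_iu_i\le\mu_iu_i^{2^*-1}$. By the Brezis--Kato iteration $\mf u$ is bounded. Comparison with the torsion function and Caccioppoli's inequality then yield
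\begin{equation}\label{eq:bdry}
|\mf u(x)|\le C\dist(x,\pa\Omega),\qquad D(\mf u,B_r)\le Cr^{N-2}\quad\text{for all balls }B_r\subset\Omega .
\end{equation}

Let $r$ be small, and let $\mf v$ be a competitor in $B_r\subset\Omega$ with $D(\mf v,B_r)\le D(\mf u,B_r)$. By truncation we may assume $v_i\le\|u_i\|_\infty$. Put $\delta_i=D(v_i,B_r)-D(u_i,B_r)$, so that $|\delta_i|\le D(\mf u,B_r)\le Cr$. The $L^2$ and $L^{2^*}$ integrals change by $O(r^N)$. Since $R_i(u_i)=\frac1N\|u_i\|_{\lambda_i}^2$, Taylor's formula gives
\[
R_i(v_i)-R_i(u_i)=\tfrac12\delta_i+O(\delta_i^2+r^N).
\]
Summing over $i$ and using minimality, we obtain
\begin{equation}\label{eq:almost}
(1-Cr)D(\mf u,B_r)\le D(\mf v,B_r)+Cr^N .
\end{equation}
This inequality is trivially true for competitors with larger energy.

\medskip
\noindent\textit{Step 2: decay.}
Let $\alpha<\alpha'<\gamma(N,K,K)$. By Proposition \ref{prop:decay}, all the limits in Lemma \ref{lem:compact}(a) satisfy $E(r)\le C_0r^{2\alpha'}E(1)$. Fix $\theta\in(0,1)$ with $C_0\theta^{2\alpha'}<\theta^{2\alpha}$. There is $c>0$ such that
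\[
r\le c,\quad r^2\le cE(r)\qquad\Longrightarrow\qquad E(\theta r)\le\theta^{2\alpha}E(r).
\]
Otherwise we rescale a sequence of counterexamples so that $r=1$ and $E(1)=1$. By \eqref{eq:almost} the rescaled maps are $o(1)$-minimizing, and Lemma \ref{lem:compact}(a) gives a contradiction.

Hence $E(\theta r)\le\theta^{2\alpha}E(r)+Cr^2$ for all balls in $\Omega$ of radius $r\le c$. By iteration,
\[
E(\rho)\le C(\rho/r)^{2\alpha}\big(E(r)+r^2\big)\qquad\text{for }\rho\le r .
\]
At a point $x\in\Omega$ take $r=\min\{c,\frac12\dist(x,\pa\Omega)\}$. By \eqref{eq:bdry} and Caccioppoli's inequality, $E(r)\le Cr^2$. So $E(\rho)\le C\rho^{2\alpha}$ for $\rho\le r$, uniformly in $x$. Morrey's lemma and the first bound in \eqref{eq:bdry} give $\mf u\in C^{0,\alpha}(\overline\Omega)$.
\end{proof}

\begin{thebibliography}{KKM29}

\bibitem[ACF84]{ACF} H.~W.~Alt, L.~A.~Caffarelli, A.~Friedman, \textit{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

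\bibitem[bA+03]{bA} D.~ben-Avraham, B.~M.~Johnson, C.~A.~Monaco, P.~L.~Krapivsky, S.~Redner, \textit{Ordering of random walks: the leader and the laggard}, J. Phys. A \textbf{36} (2003), 1789--1799.

\bibitem[CL08]{CL} L.~A.~Caffarelli, F.-H.~Lin, \textit{Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries}, J. Amer. Math. Soc. \textbf{21} (2008), 847--862.

\bibitem[CTV05]{CTV} M.~Conti, S.~Terracini, G.~Verzini, \textit{A variational problem for the spatial segregation of reaction-diffusion systems}, Indiana Univ. Math. J. \textbf{54} (2005), 779--815.

\bibitem[Ehr84]{Eh} A.~Ehrhard, \textit{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 317--332.

\bibitem[EWW02]{EWW} T.~Ekholm, B.~White, D.~Wienholtz, \textit{Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. \textbf{155} (2002), 209--234.

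\bibitem[FGS26]{FGS} H.~Fan, L.~Giaretto, N.~Soave, \textit{On least energy solutions for a critical nonlinear Schr\"odinger system with $K$-wise interaction: the competitive case}, preprint, arXiv:2611.24828 (2026).

\bibitem[Gia26]{Gi} L.~Giaretto, \textit{On elliptic systems with $k$-wise interactions in the strong competition regime: uniform H\"older bounds and properties of the limiting configurations}, preprint, arXiv:2603.10949 (2026).

\bibitem[GS26]{GS} L.~Giaretto, N.~Soave, \textit{Partial segregation of arbitrary order: regularity and free boundaries}, preprint, arXiv:2612.01239 (2026).

\bibitem[GrS92]{GrS} M.~Gromov, R.~Schoen, \textit{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem[HT20]{HT} S.~Heilman, A.~Tarter, \textit{Three candidate plurality is stablest for small correlations}, arXiv:2011.05583 (2020).

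\bibitem[HbA18]{HbA} B.~Helenbrook, D.~ben-Avraham, \textit{Ordering statistics of 4 random walkers on the line}, arXiv:1801.03453 (2018).

\bibitem[IW15]{IW} T.~Ilmanen, B.~White, \textit{Sharp lower bounds on density for area-minimizing cones}, Camb. J. Math. \textbf{3} (2015), 1--18.

\bibitem[KKM29]{KKM} B.~Knaster, C.~Kuratowski, S.~Mazurkiewicz, \textit{Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. \textbf{14} (1929), 132--137.

\bibitem[Sim83]{Si} L.~Simon, \textit{Lectures on Geometric Measure Theory}, Australian National University, Canberra, 1983.

\bibitem[ST24a]{ST1} N.~Soave, S.~Terracini, \textit{On some singularly perturbed elliptic systems modeling partial segregation: uniform H\"older estimates and basic properties of the limits}, preprint, arXiv:2409.11976 (2024).

\bibitem[ST24b]{ST2} N.~Soave, S.~Terracini, \textit{On partially segregated harmonic maps: optimal regularity and structure of the free boundary}, preprint, arXiv:2410.23976 (2024).

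\bibitem[Wei99]{We} G.~S.~Weiss, \textit{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. \textbf{9} (1999), 317--326.

\end{thebibliography}
\end{document}
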